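\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[totalheight=22 true cm, totalwidth=16 true cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dist}{dist}
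\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title[Homological epimorphisms in complex analytic geometry]{The classification of homological epimorphisms in complex analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the homological epimorphisms, in the derived $\infty$-category of complete bornological vector spaces, whose source is a finitely generated commutative $\CC$-algebra or the algebra of holomorphic functions on a Stein manifold. No condition is imposed on the target. They correspond to the ideals of a coarse structure on the set of balls of the underlying space. In particular, the locale they define is spatial. The answer is nontrivial even for a point: homological epimorphisms from $\CC$ correspond to translation-invariant open subsets of $\beta\NN\setminus\NN$. The last result also holds for spherically complete fields and for solid $\mathbb Q_p$-modules.
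\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P$ be a commutative algebra in the derived $\infty$-category of complete bornological vector spaces over $\CC$. A morphism of associative algebras $P\to A$ is a \emph{homological epimorphism} if the multiplication
\[
A\otimes_PA\longrightarrow A
\]
is an equivalence. Bambozzi proves that these are exactly the epimorphisms from $P$ in the $\infty$-category of associative algebras, and that their targets are automatically commutative \cite[Theorem~3.8 and Corollary~3.11]{Bam}. They are the localizations of derived analytic geometry. Their lattice $\Epi(P)$ is the input both for the derived analytic spectrum of \cite[\S5]{BCV} and for the locale of \cite[Lecture~V]{CS}; see also \cite{Aoki}. Theorem~\ref{thm:main} computes this lattice when $P$ is finitely generated or is the algebra of holomorphic functions on a Stein manifold.

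To describe the answer, let $X\subseteq\CC^n$ be the underlying space of $P$. A \emph{ball} is a pair $(z,\eps)$ with $z\in X$ and $0<\eps\le1/2$, and two balls are \emph{$m$-close} if
\[
\max(|z-z'|,\eps,\eps')^m\le\min(\eps,\eps').
\]
To a homological epimorphism $P\to A$ we attach the family of those sets of balls on which the coordinate functions have an approximate resolvent in $A$. This family determines $A$. The families that occur are exactly those which are stable under subsets, finite unions and passage to $m$-close balls, and which contain every set where $\eps$ is bounded below. Here the lower bound is a negative power of $2+|z|$ in the algebraic case, and is local on $X$ in the Stein case. When $X$ is a point, the radius $\eps$ still varies. As a result $\CC$ has $2^{2^{\aleph_0}}$ localizations, and two nonzero ones can have zero tensor product.

Earlier results recognize homological epimorphisms among morphisms whose target lies in a prescribed class. Between affinoid, dagger affinoid or Stein algebras they are the usual domain embeddings \cite{BK,BB,BBK}; see \cite{Taylor,AP} for Fr\'echet algebras. Other examples come from analytification \cite{BM} and from tempered power series \cite{BCV}. To our knowledge, the whole lattice had not been determined for any nonzero analytic algebra, including the base field. The algebraic counterpart of our theorem is Neeman's classification for noetherian rings \cite{Neeman}. For general commutative rings the corresponding locale need not be spatial \cite{BH}, whereas the locales computed here are.

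Several ingredients have earlier sources. The approximate resolvent equation \eqref{eq:resolvent} is a variant of the equation defining Waelbroeck's spectrum \cite{Wae}, studied further in \cite{Cnop,Ferrier,Nguyen}. Following Krause \cite{Krause}, we study a localization through the morphisms of compact objects that it kills. Fractional powers of $\eps$ are used as in Keller's example \cite{Keller}. Ideals of coarse spaces also appear in the theory of Roe algebras \cite{CW}.

Section~\ref{sec:prelim} attaches a Koszul coalgebra to every set of balls and proves a Hahn--Banach alternative for it. Section~\ref{sec:main} shows that these coalgebras detect every nonzero module and deduces the classification. Section~\ref{sec:app} treats functional calculus and the spectrum of a point. Appendix~\ref{app:fields} extends the result for a point to other base fields and to solid modules. We do not treat non-archimedean algebras of positive dimension or liquid modules.

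\subsection*{Notation}

We write $\cC=D(\mathbf{CBorn}_\CC)\simeq D(\operatorname{Ind}\mathbf{Ban}_\CC)$. Complexes are cohomological, tensor products and $\Hom$ are derived, and \emph{null} means nullhomotopic. Finitely generated algebras have the fine bornology, and Fr\'echet spaces have their usual bounded sets. We use the following standard facts; see \cite{Schneiders,PS,BB,BBK}.
\begin{itemize}
\item[-] The spaces $\ell^1(I)$ are compact, projective and flat, and they generate $\cC$. For a complex $M$ of complete bornological spaces, $\Hom(\ell^1(I),M)$ is the complex $\ell^\infty(I;M)$ of bounded families.
\item[-] A directed union, in which a subset is bounded if it is bounded in some member, is a colimit in $\cC$.
\item[-] An algebraically exact short sequence of complete spaces is strictly exact if its terms are all nuclear Fr\'echet spaces, or all have a countable basis of bounded sets.
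\end{itemize}
One may impose a large bound on the cardinality of $I$ to make $\cC$ presentable. The results do not depend on it. Throughout, $R=\CC[T_1,\dots,T_n]$ with $n\ge0$. The tensor product of two $R$-modules is taken over $R$ unless we say otherwise.

\section{Localizations and Koszul coalgebras}\label{sec:prelim}

We begin with the formal properties of localizations.

\begin{defn}
A \emph{localization} of a commutative algebra $P$ in $\cC$ is a morphism of $P$-modules $P\to A$ whose fiber $e_A$ satisfies $e_A\otimes_PA=0$. We write $A\le B$ if there is a morphism $A\to B$ under $P$.
\end{defn}

Localizations form a poset $\Epi(P)$ and are the same as idempotent commutative $P$-algebras \cite[\S4.8.2]{HA}. By \cite[Corollary~3.11]{Bam}, a homological epimorphism from a commutative algebra has an essentially unique commutative refinement. Hence $\Epi(P)$ is the poset of all homological epimorphisms from $P$. We have $e_A\otimes_Pe_A\simeq e_A$, and
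\[
A\le B\iff e_A\otimes_PB=0\iff e_A\to P\to B\text{ is null}.
\]
Binary joins are tensor products, and directed joins are colimits.

The next lemma is a form of the standard procedure of killing an algebra; compare \cite{RC}.

\begin{lemma}\label{lemma:kill}
Let $\sigma:G\to P$ be a morphism of $P$-modules such that $\id\otimes\sigma:G\otimes_PG\to G$ has a section. There is a localization $A$ of $P$ such that, for every $P$-module $M$,
\[
e_A\otimes_PM=0\iff G\otimes_PM=0.
\]
\end{lemma}
\begin{proof}
All tensor products are over $P$. Let $C=\cone(\sigma)$, and let $A=\colim_mC^{\otimes m}$, with transition maps induced by $P\to C$. The map $G\to G\otimes C$ is null, so $G\otimes A=0$. The module $e_A$ is a colimit of finite extensions of the modules $G\otimes C^{\otimes i}$. Thus $G\otimes M=0$ implies $e_A\otimes M=0$. Taking $M=A$ shows that $A$ is a localization. Conversely, if $e_A\otimes M=0$, then $G\otimes M\simeq G\otimes A\otimes M=0$.
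\end{proof}

For $z\in\CC^n$, put $|z|=\sum_i|z_i|$ and $\la z=2+|z|$. For $X\subseteq\CC^n$, let $\BB_X=X\times(0,1/2]$ be the set of \emph{balls} centered on $X$, and put $\BB=\BB_{\CC^n}$. We regard the center $z$ and the radius $\eps$ as functions on $\BB$. For nonnegative functions on $S\subseteq\BB$, we write $x\lesssim y$ if $x\le\la z^my$ for some $m$. This notation absorbs constant factors. A family $(v_s)_{s\in S}$ in a Banach space is \emph{tempered} if $\|v\|\lesssim1$.

\begin{defn}
For balls $s=(z,\eps)$ and $s'=(z',\eps')$, put $\Delta(s,s')=\max(|z-z'|,\eps,\eps')$. Given an integer $m\ge1$, they are \emph{$m$-close} if $\Delta(s,s')^m\le\min(\eps,\eps')$. We denote by $S^{(m)}$ the set of balls that are $m$-close to a member of $S$.

A set $S$ is \emph{negligible} if $1\lesssim\eps$ on $S$. It is \emph{locally negligible} if $\eps$ is bounded away from zero on $S\cap\BB_K$ for every compact $K\subseteq\CC^n$.

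A \emph{coarse ideal} on $X$ is a family of subsets of $\BB_X$ which contains the negligible subsets and is stable under subsets, finite unions and the operations $S\mapsto S^{(m)}\cap\BB_X$. It is \emph{analytic} if it contains the locally negligible subsets of $\BB_X$.
\end{defn}

The sets $S^{(m)}$ increase with $m$, and
\begin{equation}\label{eq:compose}
(S^{(m)})^{(m)}\subseteq S^{(2m^2)}\cup\{\eps\ge4^{-m^2}\}.
\end{equation}
Indeed, if $s$ and $s''$ are $m$-close to $s'$, then $\Delta(s,s'')\le2(\eps')^{1/m}$ and $\min(\eps,\eps'')\ge(\eps')^m$. So they are $2m^2$-close if $\eps'\le4^{-m}$, and $\eps''\ge4^{-m^2}$ otherwise.

We now attach a coalgebra to a set $S\subseteq\BB$. The ring $\ell^\infty(S)[T]$ acts on $R\otimes\ell^1(S)$. It contains $\rho=\la z^{-1}$ and the elements
\[
t_i=\rho\,(T_i-z_i),\qquad 1\le i\le n.
\]
If $\theta_i$ are functions of modulus one with $\theta_iz_i=|z_i|$, then
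\begin{equation}\label{eq:unit}
1=\rho\Bigl(2+\sum_i\theta_iT_i\Bigr)-\sum_i\theta_it_i.
\end{equation}
Hence $\rho$ acts as a homotopy equivalence on any Koszul complex involving $t_1,\dots,t_n$.

For $r>0$, let $K_S(r)$ be the Koszul cochain complex of $(\eps^r,t_1,\dots,t_n)$ on $R\otimes\ell^1(S)$, in degrees $0,\dots,n+1$. It is a compact $R$-module. Summation over $S$ in degree zero gives $\sigma:K_S(r)\to R$, and we put $\sigma_a=\sigma\circ\eps^a$ for $a>0$. The transpose of the multiplication of the Koszul algebra, together with the diagonal $\ell^1(S)\to\ell^1(S\times S)$, gives a chain map
\[
\nabla:K_S(r)\longrightarrow K_S(r)\otimes K_S(r),\qquad(\id\otimes\sigma_a)\nabla=\eps^a.
\]
Define
\[
G_S(r)=\bigcup_{a>0}\eps^aK_S(r)\simeq\colim\bigl(K_S(r)\xrightarrow{\eps^{1/2}}K_S(r)\xrightarrow{\eps^{1/4}}\cdots\bigr),
\]
where $\eps^aK_S(r)$ has the bornology transported from $K_S(r)$. We omit $r$ when $r=1$.

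The map $\nabla$ sends $\eps^aK_S$ boundedly to $\eps^{a/2}K_S\otimes\eps^{a/2}K_S$. It therefore induces a section of $\id\otimes\sigma:G_S\otimes G_S\to G_S$. Let $A_S$ be the localization of $R$ obtained from $G_S$ by Lemma~\ref{lemma:kill}.

\begin{defn}
An $R$-module $M$ \emph{vanishes on $S$} if $G_S\otimes M=0$. We denote by $\cI(M)$ the family of subsets of $\BB$ on which $M$ vanishes.
\end{defn}

Since $G_{S\sqcup S'}=G_S\oplus G_{S'}$, the family $\cI(M)$ is stable under subsets and finite unions.

\begin{lemma}\label{lemma:algebra}
Let $B$ be a commutative $R$-algebra in $\cC$, and let $r>0$. The following are equivalent:
\begin{enumerate}
\item $B$ vanishes on $S$;
\item the composite of $\sigma_a:K_S(r)\to R$ with $R\to B$ is null for every $a>0$;
\item $\eps^a$ is null on $K_S(r)\otimes B$ for every $a>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $G_S(r)$ is the fiber of $\eps^r$ on a complex $H$ that does not depend on $r$. If one positive power of $\eps$ is invertible on $H\otimes B$, then all are. So (1) is equivalent to $G_S(r)\otimes B=0$. The composite in (2) factors through $G_S(r)\otimes B$, so (1) implies (2). If (2) holds, then $\sigma_a\otimes B$ is null, and $\eps^a=(\id\otimes\sigma_a)\nabla$ gives (3). Finally, (3) implies that the colimit $G_S(r)\otimes B$ is zero.
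\end{proof}

In particular, a complete bornological commutative $R$-algebra $B$ vanishes on $S$ if and only if, for every $a>0$, the equation
\begin{equation}\label{eq:resolvent}
\eps^a=\eps x_0+t_1x_1+\dots+t_nx_n
\end{equation}
has a solution in bounded families $x_i\in\ell^\infty(S;B)$. Taking $B=R$ and $a=1/2$, and evaluating at $T=z$, we see that $G_S=0$ only if $S$ is negligible.

\begin{lemma}\label{lemma:orthogonal}
If $S'\cap S^{(m)}$ is negligible and $a\ge1/m$, then $\eps^a\otimes\eps^a$ is null on $K_S\otimes K_{S'}$. If $S'\cap S^{(m)}$ is negligible for every $m$, then $G_S\otimes G_{S'}=0$.
\end{lemma}
\begin{proof}
The complex $K_S\otimes K_{S'}$ is a Koszul complex for the elements $\eps,\eps',t_i,t_i'$ of $\ell^\infty(S\times S')[T]$. It suffices to show that $(\eps\eps')^a$ is zero modulo these elements. By \eqref{eq:unit}, the quotient ring is the ring of functions on $S\times S'$ bounded by a power of $\la z\la{z'}$, modulo the ideal $(\eps,\eps',z_i-z_i')$. This ideal contains every function bounded by $\Delta$ times a power of $\la z\la{z'}$. On pairs that are not $m$-close,
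\[
(\eps\eps')^a\le\min(\eps,\eps')^{1/m}<\Delta.
\]
On the remaining pairs, $1\le\la{z'}^l\eps'\le\la{z'}^l\Delta$ for a fixed $l$. This proves the first assertion. The second follows by passing to the colimit.
\end{proof}

A \emph{finite complex} is a bounded complex $c$ of $R$-modules of the form $R\otimes c^i$, where each $c^i$ is an $\ell^1$-space. Finite complexes are compact and stable under tensor products, and every $R$-module is a filtered colimit of them. Morphisms between them are represented by chain maps. Differentials, chain maps and homotopies are polynomials in $T$ with operator coefficients. Evaluating them at $T=z$ gives tempered families of operators, which we denote by the same letters.

\begin{defn}
A \emph{functional} is a chain map $f:c\to R$ from a finite complex. For $a,b>0$, it is \emph{$(a,b)$-split on $S$} if there is a family $(v_s)_{s\in S}$ in $c^0$ with
\[
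\|v\|\lesssim\eps^{-a},\qquad\|dv\|+|fv-1|\lesssim\eps^b.
\]
\end{defn}

On a negligible set this always holds, with $v=0$. If $f$ is $(a,b)$-split on $S$ and factors up to homotopy through a functional $f'$, then $f'$ is also $(a,b)$-split on $S$.

\begin{lemma}\label{lemma:alternative}
Let $f:c\to R$ be a functional, let $S\subseteq\BB$, and let $a,b>0$.
\begin{enumerate}
\item The functional $f$ is $(a,b)$-split on $S$ if and only if $\sigma_a:K_S(a+b)\to R$ factors through $f$ up to homotopy.
\item There is a partition $S=S_1\sqcup S_2$ such that $f$ is $(a,b)$-split on $S_1$, while on $S_2$ there are families of linear forms $g$ on $c^0$ and $\lambda$ on $c^1$ with
\[
f=g+\lambda d,\qquad\|g\|\le\eps^a,\qquad\|\lambda\|\le\eps^{-b}.
\]
\item For such a partition, $\sigma_b\otimes f:K_{S_2}(a+b)\otimes c\to R$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=a+b$. For finite complexes $c,c'$, let $L$ be the graded Banach space of operators from $\bigoplus c^i$ to $\bigoplus c'^i$. Let $\cP_S(c,c')$ be the complex of tempered families in $L$, with the differentials evaluated at $T=z$. Evaluation gives a natural quasi-isomorphism
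\begin{equation}\label{eq:evaluation}
\Hom_R(K_S(r)\otimes c,c')\longrightarrow\cone\bigl(\eps^r:\cP_S(c,c')\to\cP_S(c,c')\bigr).
\end{equation}
Indeed, the source is the Koszul chain complex of $(\eps^r,t_1,\dots,t_n)$ on $\ell^\infty(S;L)[T]$. By \eqref{eq:unit} we may invert $\rho$, which replaces bounded families by tempered ones. The $t_i$ then differ by units from the regular sequence $T_i-z_i$, whose quotient map is evaluation.

For (1), apply \eqref{eq:evaluation} to the pairs $(R,c)$ and $(R,R)$. The class of $\sigma_a$ corresponds to $\eps^a$ modulo $\eps^r$. It lifts along $f$ precisely when there is a tempered family $w$ in $c^0$ with $\|dw\|\lesssim\eps^r$ and $|fw-\eps^a|\lesssim\eps^r$. Now put $v=\eps^{-a}w$.

For (2), fix a ball and consider the norm $\nu(v)=\max(\eps^a\|v\|,\eps^{-b}\|dv\|)$ on $c^0$. Put the ball in $S_1$ if some $v$ satisfies $fv=1$ and $\nu(v)\le1$. Otherwise $|fv|\le\nu(v)$ for all $v$. The Hahn--Banach theorem then extends $f$, with the same bound, from the graph of $d$ to $c^0\oplus c^1$. The components of the extension are $g$ and $\lambda$.

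For (3), apply \eqref{eq:evaluation} to the pair $(c,R)$ on $S_2$. The class of $\sigma_b\otimes f$ is represented by
\[
\eps^bf=\eps^r(\eps^{-a}g)+(\eps^b\lambda)d.
\]
The two families in parentheses are bounded, and $g=f-\lambda d$ is a cocycle. So this class is zero.
\end{proof}

\section{Homological epimorphisms and coarse ideals}\label{sec:main}

Let $A$ be a localization of $R$. We say that $A$ \emph{kills} a functional $f$ if its composite with $R\to A$ is null, that is, if $f$ lifts to $e_A$. Write $e_A$ as a filtered colimit of finite complexes $c_\alpha$. For every $N\ge1$,
\begin{equation}\label{eq:roots}
e_A\simeq e_A^{\otimes N}\simeq\colim_\alpha c_\alpha^{\otimes N}.
\end{equation}
Thus a functional killed by $A$ factors through the $N$-th tensor power of another one. This lets us improve any pair of exponents to any other.

\begin{prop}\label{prop:criterion}
For a localization $A$ of $R$ and $S\subseteq\BB$, the following are equivalent:
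\begin{enumerate}
\item $A$ vanishes on $S$;
\item for all $a,b>0$, some functional killed by $A$ is $(a,b)$-split on $S$;
\item for some $a,b>0$, some functional killed by $A$ is $(a,b)$-split on $S$.
\end{enumerate}
\end{prop}
\begin{proof}
If (1) holds, then $\sigma_a:K_S(a+b)\to R$ proves (2), by Lemmas~\ref{lemma:algebra} and~\ref{lemma:alternative}(1). Clearly (2) implies (3).

Assume (3). Put $r=b/2$, fix $0<\alpha<r$, and choose $N$ with $N\alpha>a$. By \eqref{eq:roots}, there is a functional $h$ killed by $A$ such that $h^{\otimes N}$ is $(a,b)$-split on $S$. Let $v$ be a family witnessing this. Apply Lemma~\ref{lemma:alternative}(2) to $h$ with exponents $(\alpha,r-\alpha)$. On $S_2$ we have $h=g+\lambda d$, with $\|g\|\le\eps^\alpha$ and $\|\lambda\|\le\eps^{-r}$. Therefore
\[
h^{\otimes N}=g^{\otimes N}+\Lambda d,\qquad\Lambda=\sum_{i=1}^Ng^{\otimes(i-1)}\otimes\lambda\otimes h^{\otimes(N-i)},\qquad\|\Lambda\|\lesssim\eps^{-r}.
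\]
Evaluating on $v$ gives, on $S_2$,
\[
1\le|h^{\otimes N}v-1|+|g^{\otimes N}v|+|\Lambda dv|\lesssim\eps^b+\eps^{N\alpha-a}+\eps^{b-r}.
\]
All three exponents are positive, so $S_2$ is negligible. Hence $h$ is $(\alpha,r-\alpha)$-split on all of $S$. By Lemma~\ref{lemma:alternative}(1), the map $\sigma_\alpha:K_S(r)\to R$ factors through $h$, so $A$ kills it. Since $\alpha$ can be arbitrarily small, Lemma~\ref{lemma:algebra} gives (1).
\end{proof}

\begin{cor}\label{cor:coarse}
For every localization $A$ of $R$, the family $\cI(A)$ is a coarse ideal on $\CC^n$.
\end{cor}
\begin{proof}
Negligible sets satisfy Proposition~\ref{prop:criterion}(3). Let $S\in\cI(A)$ and $m\ge1$. Choose a functional $f$ killed by $A$ that is $(1/(2m),1)$-split on $S$, with vectors $v_s$. For each $s'=(z',\eps')\in S^{(m)}$, choose an $m$-close ball $s=(z,\eps)\in S$. Then
\[
|z-z'|\le\eps^{1/m},\qquad\la z\le2\la{z'},\qquad(\eps')^m\le\eps\le(\eps')^{1/m}.
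\]
Since $d$ and $f$ are polynomials, we obtain $\|v_s\|\lesssim(\eps')^{-1/2}$ and
\[
\|d(z')v_s\|+|f(z')v_s-1|\lesssim\eps+\eps^{1/m}\eps^{-1/(2m)}\lesssim(\eps')^{1/(2m^2)}.
\]
Thus $S^{(m)}$ satisfies Proposition~\ref{prop:criterion}(3).
\end{proof}

We next show that the balls detect every nonzero module. This uses a resolution of $\CC$ which separates the scales $\eps_j=2^{-2^j}$, $j\in\NN$. For $b\in\mathbb R$, let $\ell_b$ be the Banach space of sequences with $\sum_j|x_j|\eps_j^{-b}<\infty$, and put
\[
(\delta x)_j=x_j-x_{j+1}.
\]
For $a>0$ the shift has norm less than one on $\ell_a$, so $\delta$ is an automorphism of $\ell_a$. For $b>0$, the identity $\eps_{j+1}=\eps_j^2$ shows that $\delta:\ell_{-b}\to\ell_{-2b}$ is bounded. It has the bounded section $y\mapsto(-\sum_{i<j}y_i)_j$, because $\sum_{j>i}\eps_j^b=O(\eps_i^{2b})$. Its kernel consists of the constants. Writing $Q(a,b)=\cone(\ell_a\to\ell_b)$ for $a>b$, we obtain fiber sequences
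\begin{equation}\label{eq:scales}
\CC\longrightarrow Q(a,-b)\xrightarrow{\ \delta\ }Q(a,-2b),\qquad a,b>0.
\end{equation}
They are compatible with decreasing $a$ and increasing $b$.

\begin{prop}\label{prop:cover}
An $R$-module $M$ that vanishes on $\BB$ is zero.
\end{prop}
\begin{proof}
We first reduce to distributions. Let $\cS'(\CC^n)$ be the space of tempered distributions, on which $T_i$ acts as the $i$-th coordinate. Every nonzero differential operator with constant coefficients is surjective on tempered distributions \cite{Hormander}. Together with Liouville's theorem, this gives an exact sequence
\[
0\longrightarrow\CC[T]\longrightarrow\cS'(\CC)\xrightarrow{\ \bar\partial\ }\cS'(\CC)\longrightarrow0.
\]
It is strict, since its terms have countable bases of bounded sets. Hermite expansions show that $\cS'(\CC)$ is a directed union of weighted $\ell^1$-spaces, and that its $n$-th tensor power over $\CC$ is $\cS'(\CC^n)$. Hence $R$ has a finite resolution by finite sums of copies of $\cS'(\CC^n)$.

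Let $D_{m,l}$ be the Banach space of distributions that are bounded for the norm $\sup_{|\alpha|\le m,\,x}\la x^l|\partial^\alpha\varphi(x)|$ on test functions. Then $\cS'(\CC^n)$ is the directed union of the $R$-modules $D_m=\bigcup_lD_{m,l}$. It suffices to fix $m$ and prove that $M\otimes D_m=0$.

We now cut a distribution into pieces supported on small balls. Choose $\chi\in C_c^\infty(\CC^n)$ whose translates by $\Gamma=\mathbb Z[i]^n$ sum to $1$. Let $E\subseteq D_{m,0}$ be the closed subspace of distributions supported in the support of $\chi$, and let $w_1,\dots,w_n$ be the coordinates acting on $E$. Put
\[
S=\{(\eps_j\gamma,\eps_j)\mid j\in\NN,\ \gamma\in\Gamma\},\qquad F=\bigcup_{a>0,\ l\ge0}\eps^a\la z^l\,\ell^1(S;E),
\]
and let $T_i$ act on $F$ by $z_i+\eps w_i$.

The $R$-module $F$ is resolved by the Koszul chain complex of the operators $T_i-z_i-\eps w_i$ on $R\otimes_\CC F$. After adjoining $\eps$ to this sequence, a triangular change of generators removes the terms $\eps w_i$. Using \eqref{eq:unit}, we obtain
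\[
\cone(\eps:F\to F)\simeq E\otimes_\CC G_S[n+1].
\]
Since $M$ vanishes on $S$, it follows that
\begin{equation}\label{eq:F}
M\otimes\cone(\eps^aF\to\eps^bF)=0\qquad\text{for all integers }a>b.
\end{equation}

For a sequence of distributions $(u_j)$ in $D_{m,l}$ and a ball $s=(z,\eps_j)\in S$, define $x_s\in E$ by
\[
x_s(w)=\chi(w)\,u_j(z+\eps_jw).
\]
Rescaling test functions gives $\|x_s\|\le C\eps_j^{-m-2n}\la z^l\|u_j\|$, where $C$ denotes a constant independent of $s$. Moreover, $\sum_\gamma\la{\eps_j\gamma}^{-2n-1}\le C\eps_j^{-2n}$. In the other direction, for $x\in E$, the distribution $x((\,\cdot-z)/\eps_j)$ has norm at most $C\la z^{-l}\|x\|$ in $D_{m,l}$. Put $N=m+4n+1$. Cutting, and then summing the pieces of each radius, therefore define bounded $R$-linear maps
\[
D_m\otimes_\CC\ell_b\longrightarrow\eps^{b-N}F\longrightarrow D_m\otimes_\CC\ell_{b-N}.
\]
Their formulas do not depend on $b$, and their composite is the inclusion. Write $M'=M\otimes D_m$. By \eqref{eq:F}, the map
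\[
M'\otimes_\CC Q(a,b)\longrightarrow M'\otimes_\CC Q(a-N,b-N)
\]
is null for all integers $a>b$.

Finally, tensor \eqref{eq:scales} with $M'$ for the three pairs $(a,b)=(2N+1,1)$, $(N+1,N+1)$ and $(1,2N+1)$. We get fiber sequences $M'\to U_i\to V_i$, $i=1,2,3$, linked by maps which are the identity on $M'$ and null on the other terms. Since $U_1\to U_2$ is null, so is $M'\to U_2$. Hence $V_2[-1]\to M'$ has a section. But this map factors through the null map $V_2[-1]\to V_3[-1]$. Thus $M'=0$.
\end{proof}

\begin{prop}\label{prop:affine}
The map $A\mapsto\cI(A)$ is an isomorphism from $\Epi(R)$ to the poset of coarse ideals on $\CC^n$. Its inverse sends $\cI$ to $A_\cI=\colim_{S\in\cI}A_S$.
\end{prop}
\begin{proof}
The map is defined by Corollary~\ref{cor:coarse}, and it preserves the order. To see that it reflects the order, suppose that $\cI(A)\subseteq\cI(B)$. By Proposition~\ref{prop:cover}, we must show that $G_\BB\otimes e_A\otimes B=0$. It suffices to show that, for $0<b<1$, multiplication by $\eps^b$ kills every map from a compact object to $K_\BB\otimes e_A\otimes B$.

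By \eqref{eq:roots} with $N=2$, such a map factors through
\[
\id\otimes h\otimes\iota\otimes\id:K_\BB\otimes c\otimes c\otimes B\longrightarrow K_\BB\otimes e_A\otimes B,
\]
where $c$ is a finite complex, $\iota:c\to e_A$ is a morphism, and $h:c\to R$ is the induced functional. So it is enough to prove that
\begin{equation}\label{eq:null}
\eps^b\otimes h\otimes\id:K_\BB\otimes c\otimes B\longrightarrow K_\BB\otimes B
\end{equation}
is null. Apply Lemma~\ref{lemma:alternative}(2) to $h$ with exponents $(1-b,b)$, and write $K_\BB=K_{S_1}\oplus K_{S_2}$. By Proposition~\ref{prop:criterion}, $S_1\in\cI(A)\subseteq\cI(B)$. Hence \eqref{eq:null} is null on the first summand by Lemma~\ref{lemma:algebra}. On the second summand,
\[
\eps^b\otimes h=(\id\otimes\sigma_b\otimes h)(\nabla\otimes\id)
\]
is null by Lemma~\ref{lemma:alternative}(3). This proves $A\le B$.

Now let $\cI$ be a coarse ideal. The localizations $A_S$ increase with $S$, so $A_\cI$ is defined, and $\cI\subseteq\cI(A_\cI)$. Conversely, suppose that $A_\cI$ vanishes on $S'$. Then it kills $\sigma_1:K_{S'}(2)\to R$. By compactness, so does $A_S$ for some $S\in\cI$. Since $\sigma_1$ is $(1,1)$-split on $S'$, Proposition~\ref{prop:criterion} shows that $A_S$ vanishes on $S'$.

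Assume that $S'\notin\cI$. For each $m$ we can then choose
\[
s_m\in S'\setminus\bigl(S^{(m)}\cup\{\la z^m\eps\ge1\}\bigr).
\]
The set $S''=\{s_m\mid m\ge1\}$ is not negligible, so $G_{S''}\ne0$. It meets each $S^{(m)}$ in a finite set, so $G_S\otimes G_{S''}=0$ by Lemma~\ref{lemma:orthogonal}. Lemma~\ref{lemma:kill} now gives $G_{S''}\simeq A_S\otimes G_{S''}$, which is zero because $S''\subseteq S'$. This contradiction proves $\cI(A_\cI)=\cI$.
\end{proof}

Two further lemmas let us pass to open and to closed subspaces.

\begin{lemma}\label{lemma:open}
Let $U\subseteq\CC^n$ be a Stein open subset. Then $\cO(U)$ is a localization of $R$. It vanishes on $S$ if and only if $\eps$ is bounded away from zero on $S\cap\BB_K$ for every compact $K\subseteq U$.
\end{lemma}
\begin{proof}
The first assertion is well known \cite{Taylor,BBK}: the nuclear space $\cO(U)$ is flat, its tensor square over $\CC$ is $\cO(U\times U)$, and the Koszul complex of the diagonal resolves $\cO(U)$ by Cartan's Theorem~B.

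If $\cO(U)$ vanishes on $S$, evaluate \eqref{eq:resolvent} at $T=z$ with $a=1/2$. This shows that $\eps^{-1/2}$ is bounded on $S\cap\BB_K$.

For the converse, the Dolbeault resolution reduces us to showing that $C^\infty(U)$ vanishes on $S$. Choose a smooth function $\chi$ supported in $\{|w|\le1\}$ and equal to $1$ near $0$. Put $\chi_s=\chi((T-z)/\eps)$ and
\[
x_0=\frac{\chi_s}{\eps},\qquad x_i=\la z\,(1-\chi_s)\,\frac{\overline{T_i-z_i}}{\sum_j|T_j-z_j|^2}.
\]
Then $1=\eps x_0+\sum_it_ix_i$. Fix a compact set $K\subseteq U$. By hypothesis there is $\eta>0$ such that every ball of $S$ satisfies either $\eps\ge\eta$, or $\eps<\eta<\dist(z,K)$. In the second case $\chi_s$ vanishes near $K$. In both cases each derivative of $x_i$ is bounded on $K$, uniformly in $s$. Multiplying by $\eps^a$ solves \eqref{eq:resolvent}.
\end{proof}

\begin{lemma}\label{lemma:closed}
Let $P_0\to P$ be a strict epimorphism of complete bornological commutative algebras. Assume that $P$ has a finite strict resolution by summands of finite free $P_0$-modules. Then there is a localization $A^\circ$ of $P_0$ such that, for every $P_0$-module $M$,
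\[
e_{A^\circ}\otimes_{P_0}M=0\iff P\otimes_{P_0}M=0.
\]
Base change is an isomorphism from $\{A\in\Epi(P_0)\mid A\le A^\circ\}$ to $\Epi(P)$.
\end{lemma}
\begin{proof}
In this proof, unadorned tensor products are over $P_0$. The module $P$ is dualizable; let $\omega$ be its dual. The functor $i^*=P\otimes-$ has the left adjoint $i_\natural=\omega\otimes_P-$, and
\[
(i_\natural N)\otimes M\simeq i_\natural(N\otimes_Pi^*M).
\]
For $B\in\Epi(P)$, put $G=i_\natural e_B$, and let $\sigma:G\to P_0$ be adjoint to $e_B\to P$. Then $e_B\to P$ factors through $i^*\sigma$. Since $e_B\otimes_Pe_B\simeq e_B$, the map $e_B\otimes_Pi^*\sigma$ has a section. Applying $i_\natural$ gives a section of $G\otimes\sigma$. Let $B^\flat$ be the localization supplied by Lemma~\ref{lemma:kill}.

Set $A^\circ=0^\flat$, for which $G=\omega$. Each of $\omega$ and $P$ is a retract of its tensor product with $\omega\otimes P$, so $A^\circ$ has the stated property. For general $B$, the equality $\omega\otimes A^\circ=0$ gives $G\otimes A^\circ=0$. Thus $B^\flat\le A^\circ$.

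We claim that $i^*B^\flat\simeq B$. The composite $G\to P_0\to B^\flat$ is null, because $G\otimes B^\flat=0$. By adjunction $e_B\to i^*B^\flat$ is null, so $B\le i^*B^\flat$. For the opposite inequality we need $G\otimes B=0$. This is a module over $P\otimes P$, and its base change along the multiplication $P\otimes P\to P$ is $\omega\otimes_Pe_B\otimes_PB=0$. The algebra $P\otimes P$ is connective and bounded, with $H^0=P$ for the left $t$-structure. As a module over itself, it is therefore a finite extension of shifts of $P$-modules. Hence $G\otimes B=0$, proving the claim.

Finally, suppose that $A\le A^\circ$ and $i^*A\le i^*A'$. Then $P\otimes e_A\otimes A'=0$, so $e_A\otimes A'\simeq e_{A^\circ}\otimes e_A\otimes A'=0$. Thus $A\le A'$.
\end{proof}

We can now prove the classification. Recall that every finite-dimensional Stein manifold embeds as a closed submanifold of some $\CC^n$.

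\begin{thm}\label{thm:main}
Let $P$ be one of the following $R$-algebras. For a homological epimorphism $P\to A$, let $\cI_X(A)$ be the family of subsets of $\BB_X$ on which $A$ vanishes.
\begin{enumerate}
\item Let $P=R/I$ be a finitely generated algebra, and let $X\subseteq\CC^n$ be the zero set of $I$. Then $\cI_X$ is an isomorphism from $\Epi(P)$ to the lattice of coarse ideals on $X$.
\item Let $X\subseteq\CC^n$ be a closed complex submanifold, and let $P=\cO(X)$. Then $\cI_X$ is an isomorphism from $\Epi(P)$ to the lattice of analytic coarse ideals on $X$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $X\ne\emptyset$. Put $P_0=R$ in case (1) and $P_0=\cO(\CC^n)$ in case (2). Then $\cI(P_0)$ consists of the negligible sets in case (1), and of the locally negligible sets in case (2), by Lemma~\ref{lemma:open}.

The map $P_0\to P$ satisfies the hypotheses of Lemma~\ref{lemma:closed}, and its kernel has finitely many generators $q_1,\dots,q_\nu$. In case (1) this is Hilbert's theorem. In case (2) we use the following result \cite{Kripke}: a coherent sheaf on $\CC^n$ whose stalks have a bounded number of generators is generated by finitely many global sections. It applies successively to the syzygies of $\cO_X$, which locally has a Koszul resolution. The $n$-th syzygy is locally free, and Theorem~B gives the required resolution.

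By Lemma~\ref{lemma:closed} and Proposition~\ref{prop:affine}, $\Epi(P)$ is the poset of coarse ideals $\cI$ on $\CC^n$ with
\begin{equation}\label{eq:interval}
\cI(P_0)\subseteq\cI\subseteq\cI(A^\circ).
\end{equation}
We claim that $\cI(A^\circ)$ consists of the subsets of the sets $\BB_X^{(m)}\cup Z$, where $m\ge1$ and $Z\in\cI(P_0)$.

Let $q$ be one of the generators. For $z\in X$, write $q=\sum_it_i\la zg_i(T,z)$, with $g_i$ polynomial in case (1) and entire in case (2). In case (1), some $\rho^lq$ lies in the ideal $(t_1,\dots,t_n)$ of $\ell^\infty(\BB_X)[T]$, and hence so does $q$, by \eqref{eq:unit}. In case (2), fix $a>0$. The set of balls in $\BB_X$ satisfying
\[
\eps^a\la z\sup_{|T|\le|z|}|g_i(T,z)|\le1\qquad\text{for all }i
\]
has locally negligible complement, and on it the families $\eps^a\la zg_i(\,\cdot\,,z)$ are bounded in $P_0$. In both cases it follows that $q\sigma_a:K_{\BB_X}\to P_0$ is null for every $a>0$. So $P_0[1/q]$ vanishes on $\BB_X$.

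Thus the $P_0$-module $M=G_{\BB_X}\otimes A^\circ$ satisfies $M[1/q_j]=0$ for all $j$. It therefore lies in the localizing subcategory generated by its Koszul complex for $q_1,\dots,q_\nu$. That complex is zero, because $P\otimes_{P_0}M=0$ and the Koszul complex of $P_0$ is a finite extension of shifts of $P$-modules. Hence $\BB_X\in\cI(A^\circ)$, which gives one inclusion of the claim.

Conversely, let $S\in\cI(A^\circ)$. Since $P[1/q_j]=0$, we have $A^\circ\le P_0[1/q_j]$. By Lemma~\ref{lemma:algebra} and compactness of $K_S$, there is $N$ such that $q_j^N\sigma_{1/2}:K_S\to P_0$ is null for all $j$. Equivalently, $q_j^N\eps^{1/2}=\eps x_0+\sum_it_ix_i$ for bounded families $x_i$ in $P_0$.

In case (1), evaluation at $T=z$ gives $|q_j(z)|^{2N}\lesssim\eps$. The global \L ojasiewicz inequality \cite{Hormander} states that $\dist(z,X)^\mu\lesssim\max_j|q_j(z)|$ for some integer $\mu\ge1$. So $\dist(z,X)^m\lesssim\eps$ on $S$, with $m=2N\mu$. The balls with $\dist(z,X)^{2m}\le\eps$ belong to $\BB_X^{(2m)}$. On the other balls of $S$ we have $\eps\lesssim\eps^2$, so they form a negligible set. In case (2) the same estimates hold with $\mu=1$ and with a constant on each compact set in place of a power of $\la z$. The other balls then form a locally negligible set. This proves the claim.

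Given a coarse ideal $\cJ$ on $X$, analytic in case (2), consider the subsets of the sets $S^{(m)}\cup Z$ with $S\in\cJ$ and $Z\in\cI(P_0)$. By \eqref{eq:compose} they form a coarse ideal on $\CC^n$. It satisfies \eqref{eq:interval}, and its restriction to $\BB_X$ is $\cJ$. Every $\cI$ satisfying \eqref{eq:interval} arises in this way from its restriction, since
\[
S\subseteq\BB_X^{(m)}\cup Z\quad\Longrightarrow\quad S\subseteq(S^{(m)}\cap\BB_X)^{(m)}\cup Z.
\]

It remains to identify the resulting bijection with $\cI_X$. Let $A\in\Epi(P_0)$ and $S\subseteq\BB_X$. By Lemma~\ref{lemma:closed}, $P\otimes_{P_0}A$ vanishes on $S$ if and only if $e_{A^\circ}\otimes_{P_0}A$ does. Since $A^\circ$ vanishes on $S$, this holds if and only if $A$ does.
\end{proof}

\begin{cor}\label{cor:spatial}
For $P$ as in Theorem~\ref{thm:main}, the lattice $\Epi(P)$ is the lattice of open subsets of a topological space with a basis of quasi-compact open subsets.
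\end{cor}
\begin{proof}
Consider the Boolean algebra of subsets of $\BB_X$ modulo the negligible, respectively locally negligible, ones. Its ideals are the open subsets of its Stone space. Those coming from coarse ideals are stable under finite intersections and arbitrary joins, so they form a coarser topology. Directed joins are unions, so a coarse ideal generated by one set is quasi-compact.
\end{proof}

\begin{cor}
If two finite-dimensional Stein manifolds $X$ and $Y$ are diffeomorphic, then $\Epi(\cO(X))\cong\Epi(\cO(Y))$.
\end{cor}
\begin{proof}
A diffeomorphism induces a bijection $\BB_X\to\BB_Y$ which preserves radii and locally negligible sets. It is Lipschitz on compact sets. Over each compact set it therefore sends $m$-close balls of sufficiently small radius to $2m$-close balls. The same holds for its inverse, so the analytic coarse ideals correspond.
\end{proof}

\section{Examples and applications}\label{sec:app}

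\subsection{Functional calculus}

The proof of Theorem~\ref{thm:main} shows that the coarse ideal of the Zariski localization $R[1/q]$ is generated by the set of balls centered on $\{q=0\}$. Lemma~\ref{lemma:open} gives the coarse ideal of $\cO(U)$. In general, the coarse ideal says exactly when the action of the coordinates on a module extends to a localization.

\begin{cor}
Let $R\to A$ be a homological epimorphism and let $M$ be an $R$-module. The action of $R$ on $M$ extends to $A$ if and only if $M$ vanishes on every $S\in\cI(A)$. In particular, a complete bornological commutative $R$-algebra $B$ receives a morphism of $R$-algebras from $A$ if and only if \eqref{eq:resolvent} has a bounded solution in $B$ for all $S\in\cI(A)$ and $a>0$.
\end{cor}
\begin{proof}
An $A$-module vanishes wherever $A$ does. Conversely, Proposition~\ref{prop:affine} gives $e_A\simeq\colim_{S\in\cI(A)}e_{A_S}$. If $M$ vanishes on all these sets, then $e_A\otimes M=0$ by Lemma~\ref{lemma:kill}, so $M\simeq A\otimes M$.
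\end{proof}

Thus every homological epimorphism from $R$ is the universal algebra for a functional calculus governed by resolvent estimates, in the manner of \cite{Wae,Ferrier}.

\subsection{The spectrum of a point}

Take $n=0$ and identify $j\in\NN$ with the ball of radius $\eps_j$. Every ball is $2$-close to one of these, and $j,j'$ are $m$-close if and only if $2^{|j-j'|}\le m$. A subset of $\NN$ is negligible if and only if it is finite. Hence coarse ideals correspond to ideals of subsets of $\NN$ that contain the finite sets and are stable under translation in both directions. We call these \emph{invariant ideals}.

\begin{cor}\label{cor:point}
The lattice $\Epi(\CC)$ is isomorphic to the lattice of translation-invariant open subsets of $\beta\NN\setminus\NN$. It has cardinality $2^{2^{\aleph_0}}$, and it contains nonzero algebras $A,B$ with $A\otimes B=0$.
\end{cor}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:affine} and Stone duality. There are $2^{2^{\aleph_0}}$ ideals of subsets of $\{2^i\mid i\in\NN\}$ containing the finite sets, and they generate distinct invariant ideals. Finally, choose $S\subseteq\NN$ such that both $S$ and its complement contain arbitrarily long intervals. The two sets generate proper invariant ideals whose join contains $\NN$.
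\end{proof}

These algebras can be written down. Let $\mathcal M=\bigcup_b\ell_{-b}$. For an invariant ideal $\cJ$, put
\[
\mathcal N_\cJ=\bigcup_{S\in\cJ,\ a,b>0}\ell_{-b}(S)\oplus\ell_a(\NN\setminus S),
\]
where $\ell_b(S)\subseteq\ell_b$ consists of the sequences supported on $S$. Translation invariance implies that $\delta$ acts on $\mathcal N_\cJ$. Let $\delta^{-1}\mathcal N_\cJ$ be the pullback of $\mathcal N_\cJ\to\mathcal M$ along $\delta:\mathcal M\to\mathcal M$.

\begin{prop}
The localization of $\CC$ corresponding to $\cJ$ is
\[
A_\cJ\simeq\cone\bigl(\mathcal N_\cJ\longrightarrow\delta^{-1}\mathcal N_\cJ\bigr),
\]
with unit given by the constant sequences. In particular, it lies in the heart of the left $t$-structure.
\end{prop}
\begin{proof}
We write quotients for cones. Let $e$ and $A$ be the fibers of $\delta$ on $\mathcal N_\cJ$ and on $\mathcal M/\mathcal N_\cJ$, respectively. On $\mathcal M$, the operator $\delta$ is a strict epimorphism with kernel $\CC$. Hence there is a fiber sequence $e\to\CC\to A$, and $A$ is the displayed cone.

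The operator $\delta$ is invertible on $\mathcal N_0=\bigcup_{a>0}\ell_a$. The quotient $\mathcal N_\cJ/\mathcal N_0$ is a filtered colimit of finite extensions of objects $G_S[1]$ with $S\in\cJ$. Thus $e\otimes A_\cJ=0$.

Similarly, $\mathcal M/\mathcal N_\cJ$ is a filtered colimit of finite extensions of copies of $\colim_{S'\in\cJ}G_{\NN\setminus S'}[1]$, where the transition maps are projections. For $S\in\cJ$, the tensor product of this object with $G_S$ is zero by Lemma~\ref{lemma:orthogonal}, since $S'$ eventually contains any given $S^{(m)}\cap\NN$. Hence $e_{A_\cJ}\otimes A=0$. We conclude that $A\simeq A\otimes A_\cJ\simeq A_\cJ$.
\end{proof}

\begin{rmk}
Apart from $0$ and $\CC$, none of these algebras is a complete bornological space. Indeed, in a nonzero separated algebra, \eqref{eq:resolvent} with $n=0$ forces $S$ to be negligible. This is why they do not appear when the target is required to be a Fr\'echet or Stein algebra.
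\end{rmk}

\appendix
\section{Other base fields and solid modules}\label{app:fields}

For $n=0$, the arguments above use no complex analysis. We record the changes needed in other settings.

\begin{thm}
Corollary~\ref{cor:point} holds for $\Epi(k)$ in each of the following categories:
\begin{enumerate}
\item $D(\mathbf{CBorn}_k)$, where $k$ is $\mathbb R$ or a spherically complete, nontrivially valued non-archimedean field;
\item the derived $\infty$-category of solid modules over $k=\mathbb Q_p$.
\end{enumerate}
\end{thm}
\begin{proof}
We follow the proof of Proposition~\ref{prop:affine} with $n=0$. The symbol $\lesssim$ now means inequality up to a constant, and $D_m=E=k$ in Proposition~\ref{prop:cover}.

For $k=\mathbb R$ nothing changes. For non-archimedean $k$, replace $\ell^1(I)$ by $c_0(I)$, also in the definition of $\ell_b$. Interpret multiplication by $\eps^a$ as multiplication by a $k$-valued function whose absolute value is within a constant factor of $\eps^a$. Different choices differ by units of $\ell^\infty(S)$, so the subspaces and ideals used above do not depend on them. The Hahn--Banach theorem holds by spherical completeness. This proves (1).

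In case (2), the modules $\Pi(I)=(\prod_I\mathbb Z_p)[1/p]$ are compact projective generators, and $\Pi(I)\otimes\Pi(J)\simeq\Pi(I\times J)$ \cite[Lectures~V and~VI]{Scholze}. The space $\Pi(I)$ is the dual of $c_0(I)$, and we give it the dual norm. Morphisms between these modules are the transposes of bounded operators between their preduals. Replace $\ell^1(I)$ by $\Pi(I)$, and $\BB$ by $\{\eps_j\mid j\in\NN\}$. Summation is not defined on $K_S$, but it is defined on $G_S$, and $\sigma_a$ is defined for $a>0$. Only these maps were used. Three further points need attention.

First, consider Lemma~\ref{lemma:alternative}(1) and (3). A morphism from $\Pi(S)$ to $\Pi(I)$, or from $\Pi(S)\otimes\Pi(I)$ to $k$, determines a bounded family indexed by $S$. Conversely, a bounded family defines such a morphism after multiplication by $\eps^\theta$, for any $\theta>0$. So a factorization of $\sigma_a$ through $f$ still implies that $f$ is $(a,b)$-split. The converse holds with $\sigma_{a+\theta}$ in place of $\sigma_a$, and part (3) holds with $\sigma_{b+\theta}$ in place of $\sigma_b$. This suffices, because Propositions~\ref{prop:criterion} and~\ref{prop:affine} use these two statements only for arbitrarily small exponents.

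Second, in Lemma~\ref{lemma:alternative}(2), the forms $g$ and $\lambda$ must lie in the preduals. The elements $g+\lambda d$ with $\|g\|\le\eps^a$ and $\|\lambda\|\le\eps^{-b}$ form an open lattice in the predual of $c^0$. If $f$ is not in this lattice, the Hahn--Banach theorem gives $v\in c^0$ with $fv=1$ which is bounded by one on the lattice. Then $\|v\|\le p\eps^{-a}$ and $\|dv\|\le p\eps^b$, as required.

Third, the inclusions $\eps^a\Pi(\NN)\subseteq c_0(\NN)\subseteq\Pi(\NN)$ show that $G_\BB$ is the same whether it is formed with $\Pi$ or with $c_0$. The sequences \eqref{eq:scales} come from isomorphisms and split exact sequences of Banach spaces, which remain such as solid modules. So Proposition~\ref{prop:cover} holds as well. This proves (2).
\end{proof}

In particular, the derived analytic spectrum of \cite{BCV} is not a point for any complete discretely valued base field.

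\end{document}
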